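# Fully Scalable MPC Approximation Schemes for $k$-Median and $k$-Means in Doubling and Euclidean Spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $k$-median and $k$-means in the Massively Parallel Computation (MPC) model when $k$ may far exceed the memory of a machine. For $n$ points in a metric space of constant doubling dimension, we compute a $(1+\varepsilon)$-approximate solution with at most $k$ centers in $O(1)$ rounds, with high probability. The algorithm uses $\tilde O(n)$ total space and $O(n^\delta)$ space per machine for any constant $\delta\in(0,1)$. The number of rounds is independent of $k$, of $\varepsilon$, and of the spread. The same holds in $\mathbb R^d$ for constant $d$, with centers anywhere in the space. The best previous constant-round algorithms give a constant-factor approximation in Euclidean spaces, and need more than $k$ centers in doubling spaces. As an application of our tools, we also obtain a $(1+\varepsilon)$-approximate traveling salesman tour in $O(1)$ rounds, with unrestricted local running time.

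## 1 Introduction

This paper is about center-based clustering in the MPC model, where the input is spread over many machines and the main cost is the number of communication rounds. If $k$ is small, one can send a coreset to a single machine and solve the problem there [HM04]. This fails when the solution itself does not fit on a machine. A *fully scalable* algorithm must handle every $k$ with local memory $n^\delta$, however small the constant $\delta$ is.

In the sequential setting, $k$-median and $k$-means admit approximation schemes in Euclidean spaces of constant dimension and in doubling spaces [ARR98, CKM16, FRS16, CFS21]. Fully scalable algorithms have not matched this accuracy. A line of work [BW18, CGJKV24, CKP26] recently reached a constant factor in constant rounds for Euclidean inputs [CJJLW26]. For doubling spaces, the known constant-round result is a bicriteria approximation [BFOSS26]. To our knowledge, it has been open, even in the plane, whether a fully scalable algorithm can achieve ratio $1+\varepsilon$ with $k$ centers in a constant number of rounds.

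We answer this question affirmatively. Let $X$ be a set of $n$ points in a metric space, let $P\subseteq X$ be a set of *clients*, and let $z\ge1$ be a constant. The *$(k,z)$-clustering* problem asks for a set $S\subseteq X$ of at most $k$ *centers* minimizing
$$\mathsf{cost}(S)=\sum_{x\in P}\mathsf{dist}(x,S)^z .$$
We denote the minimum by $\mathsf{OPT}$. The cases $z=1$ and $z=2$ are $k$-median and $k$-means.

**Our main results.** Hidden constants, and the constant $C$ below, depend only on the dimension, $z$ and $\delta$.

**Theorem 1.** *Suppose $X$ has constant doubling dimension, and let $\delta\in(0,1)$ be a constant. For every $k$ and every $\varepsilon$ with $C\log\log n/\log n\le\varepsilon\le1$, we can compute a set of at most $k$ centers of cost at most $(1+\varepsilon)\mathsf{OPT}$ in $O(1)$ rounds, with probability $1-O(1/n)$. The algorithm uses $\tilde O(n)$ total space and $O(n^\delta)$ local space.*

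**Theorem 2.** *The same bounds hold for $n$ clients in $\mathbb R^d$, for constant $d$, when the centers may be arbitrary points of $\mathbb R^d$.*

The local running time is polynomial in $n$ times a factor doubly exponential in $\varepsilon^{-1}\log(2/\varepsilon)$. In particular, it is polynomial for every fixed $\varepsilon$.

**Applications.** Our hierarchical partitions also apply to the traveling salesman problem (TSP). Here the machines perform exhaustive search within their memory, so we do not claim polynomial local time.

**Theorem 3.** *For $n$ points of constant doubling dimension and constants $\varepsilon,\delta\in(0,1)$, we can order the points along a $(1+\varepsilon)$-approximate TSP tour in $O(1)$ rounds, with probability $1-O(1/n)$. The algorithm uses $\tilde O(n)$ total space and $O(n^\delta)$ local space.*

**Comparison with prior work.**

- **Doubling spaces.** Bhore, Filtser, Oh, Shin and Singh [BFOSS26] open $(1+\varepsilon)k$ centers at cost $O(\varepsilon^{-2})\mathsf{OPT}$, in $O(1)$ rounds and near-linear space. Theorem 1 removes the extra centers and lowers the ratio to $1+\varepsilon$.
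- **Euclidean spaces.** Bicriteria algorithms appear in [BW18, CGJKV24]. Constant factors with $k$ centers were obtained in $O(\log\log n\cdot\log\log\log n)$ rounds [CKP26], and then in $O(1)$ rounds [CJJLW26]. These algorithms also work in high dimensions, whereas ours does not. Ratio $1+\varepsilon$ was known for perturbation-resilient instances [CMZ22].
- **TSP.** Earlier algorithms traverse an approximate spanning tree. They give ratio $O(1)$ in high-dimensional Euclidean spaces [JMNZ24] and $2+\varepsilon$ in general metrics [ABJ+25]. Approximate spanning trees can now be found in constant rounds [OS26b], but a traversal loses a factor of two.

**Additional contribution: Padded partitions at any scale.** Our starting point is the partition cover tree of Oh and Shin [OS26a], which they introduced to compute well-separated pair decompositions. They split a point set by balls whose radii are determined by counting sample points and are then perturbed at random. We use this idea to build, for any radius $R$, a constant number of partitions into pieces of bounded diameter, such that every ball of radius $R$ lies inside some piece. We prove all the properties that we need.

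## 2 Preliminaries

We write $B(x,r)$ for the closed ball of radius $r$ around $x$, and $\mathsf{ddim}$ for the doubling dimension. Thus every ball is covered by $2^{\mathsf{ddim}}$ balls of half its radius. We use two standard consequences.

- Any subset of a ball of radius $r$ is covered by $\kappa=4^{\mathsf{ddim}}$ balls of radius $r/2$ centered in that subset.
- A ball of radius $R\ge r$ contains $O((R/r)^{\mathsf{ddim}})$ points of any *$r$-separated* set, that is, a set whose pairwise distances exceed $r$.

The points are distinct and have unique IDs. We assume that $1\le k<|P|$ and that $n$ is sufficiently large. Logarithms are in base two.

### 2.1 Massively Parallel Computation Model

Each machine stores $O(s)$ words, where $s=n^\delta$, and sends and receives $O(s)$ words per round. As in [OS26a], a word holds a point or a real number, and a machine can evaluate the distance between any two points it holds. The following operations take $O(1)$ rounds.

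1. **Sorting** and ranking items [GSZ11]. This also lets us group and join records by key.
2. **Combining.** Suppose a local rule turns items or summaries of a group into one summary of at most $s^{1/3}$ words. Applying it along a $\sqrt s$-ary tree of machines, which has constant depth, gives one summary per group.
3. **Broadcasting** a message of at most $s^{1/3}$ words to the machines storing a group, along the same tree.

We fix a small constant $\gamma>0$. In expressions $n^{O(\gamma)}$, the constant in the exponent depends only on $\mathsf{ddim}$. We can therefore choose $\gamma$ so that all such quantities are at most $s^{1/3}$.

### 2.2 Two Known Tools

**Hoeffding's inequality [Hoe63].** Let $Y$ be a uniformly random $m$-element subset of $A$, and let $A'\subseteq A$. Then $|Y\cap A'|/m\le |A'|/|A|-\alpha$ with probability at most $e^{-2\alpha^2m}$.

**Local independent sets [Lin92].** In a graph of constant maximum degree with IDs in $\{1,\dots,n\}$, a maximal independent set can be chosen deterministically so that the decision of each vertex depends only on its $O(\log^* n)$-hop neighborhood.

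## 3 Technical Overview

**First ingredient: Balanced balls with perturbed radii.** The smallest ball holding a given fraction of the points is a good separator in a doubling space [HM06]. Oh and Shin [OS26a] choose many such balls from a single sample and perturb their radii. Progress is measured by cardinality, so the spread plays no role. We run this process in two ways. Without a lower bound on the radii, it estimates $\mathsf{OPT}$ within a polynomial factor, which leaves $O(\log n)$ relevant scales. With a lower bound on the radii, it gives padded partitions, and hence nets, at all these scales in parallel.

**Second ingredient: Chains of peaks.** We next need a constant-factor solution with at most $k$ centers. Mettu and Plaxton [MP03] repeatedly choose a valuable ball far from the current centers, and descend through heavy smaller balls to place the next center. We keep their values and their descent, but remove the dependence on earlier choices. At each scale we select well-separated, locally heavy balls. Linking them across scales gives disjoint chains, and we open the ends of the $k$ most valuable chains at once.

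**Third ingredient: A hierarchy without portals.** Following Cohen-Addad, Feldmann and Saulpic [CFS21], we use this solution to repair a random hierarchical partition. Badly cut clients are moved to their centers, and in the analysis badly cut centers are swapped into the optimum. We keep only every $g$-th scale, with a random offset; random bands of scales also occur in [FRS16]. For a typical client, every cluster is then either much larger or much smaller than its service distance. Clusters therefore need no portals, and only report a trade-off between cost and number of centers. We evaluate these trade-offs many levels at a time, as in [ANOY14, OS26a].

## 4 Padded Partitions and Nets

### 4.1 MPC Algorithm for Ball Carving

**Construction.** Let $b=\lceil n^\gamma\rceil$, and let $\tau\ge0$ be a parameter. Initially the whole input is one piece. In each *stage*, we subdivide every piece $A$ that is not yet final.

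If $|A|\le b^4$, let $Y=A$ and $h=1$. Otherwise, let $Y$ be a uniformly random subset of $A$ of size $b^4$, and let $h=b^3$. One machine repeats the following while $|Y|>h$.

1. Find the smallest $r$ such that some ball of radius $r$ centered in $Y$ contains more than $h$ points of $Y$.
2. If $r>\tau$, choose $c\in Y$ with $|B(c,r/2)\cap Y|>h/\kappa$, and draw $\rho$ uniformly from $[r/2,r)$. Such a point exists by the definition of $\kappa$.
3. If $r\le\tau$, let $c$ be the center of the ball found in Step 1, draw $\rho$ uniformly from $[\tau,2\tau)$, and *mark* $B(c,\rho)$.
4. Append $B(c,\rho)$ to a list, and remove its points from $Y$.

We broadcast the list. Each point of $A$ joins the piece of the first ball containing it, and the remaining points form one more piece. A piece is *final* if it is a singleton or its ball is marked. Final pieces have diameter at most $4\tau$.

We view each ball $B(c_v,\rho_v)$ as a *cut* $v$. It splits the set $A_v$ of points that reach it into $\mathsf{In}_v=A_v\cap B(c_v,\rho_v)$ and $\mathsf{Out}_v=A_v\setminus\mathsf{In}_v$. The cuts form a binary tree. Given all earlier choices, $\rho_v$ is uniform in an interval $I$ with $|I|\ge\tau/2$, and $\rho_v\le2|I|$.

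**Lemma 4.** *With probability $1-n^{-\omega(1)}$, all pieces are final after $O(1/\gamma)$ stages. Each stage takes $O(1)$ rounds and $O(n)$ total space. During these stages, each point reaches $O(b^4)$ cuts.*

*Proof.* An unmarked ball has radius less than $r$, so its piece contains at most $h$ sample points. The same is true of the remainder piece. If $|A|\le b^4$, all new pieces are therefore final, and at most $b^4$ balls are used.

Otherwise, each ball removes more than $h/\kappa$ sample points, so at most $\kappa b$ balls are used. There are at most $n^2$ distinct balls as subsets of the input. Hence every new piece belongs to a family of $n^{O(b)}$ sets that does not depend on the sample. By Hoeffding's inequality, a fixed set of more than $2|A|/b$ points receives at most $b^3$ sample points with probability at most $e^{-2b^2}$. By a union bound, with probability $1-n^{-\omega(1)}$ every new non-final piece has at most $2|A|/b$ points. This bounds the numbers of stages and cuts.

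A stage consists of sorting, collecting the samples, and broadcasting lists of length at most $\min\{|A|,b^4\}$. ∎

We always stop after this number of stages, and report failure if some piece is not final.

**Lemma 5 (Padded partitions).** *For any $R>0$, we can compute $O(1)$ partitions of $X$ into pieces of diameter $n^{O(\gamma)}R$, and declare some points padded in each partition, so that:*

- *if $x$ is padded in a partition, its piece contains $B(x,R)\cap X$; and*
- *every point is padded in at least one partition.*

*This takes $O(1)$ rounds and $O(n)$ total space, and fails with probability $O(n^{-2})$.*

*Proof.* Carve $X$ with $\tau=b^6R$. Declare $x$ padded if $|\mathsf{dist}(x,c_v)-\rho_v|>R$ for every cut $v$ that it reaches. In that case no cut separates $x$ from a point of $B(x,R)$.

Given the earlier choices, a cut violates this condition with probability at most $4R/\tau$. Thus $x$ is not padded with probability $O(b^4R/\tau)\le n^{-\gamma}$. Run $\lceil3/\gamma\rceil$ independent copies and take a union bound over the points. ∎

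### 4.2 Estimating the Optimum

**Lemma 6.** *In $O(1)$ rounds and $O(n)$ total space, we can compute a number $\Lambda>0$ such that $\Lambda\le\mathsf{OPT}^{1/z}\le n^7\Lambda$ with probability $1-O(n^{-2})$. The bounds also hold if the centers may be chosen from any metric space containing $P$.*

*Proof.* Carve $P$ with $\tau=0$. No ball is marked, and both sides of every cut are nonempty, so there are $|P|-1\ge k$ cuts. For each cut, compute $e_v=\mathsf{dist}(c_v,\mathsf{Out}_v)$ by combining minima during its stage. Let $e$ be the $k$-th largest of these values.

*Upper bound.* Joining each $c_v$ to its nearest point of $\mathsf{Out}_v$ gives a spanning tree of $P$. Delete its $k-1$ longest edges and open one center in each component. Every client is within $ne$ of a center, so $\mathsf{OPT}^{1/z}\le n^2e$.

*Lower bound.* For a cut $v$ and a point $x\in A_v$, the event $|\mathsf{dist}(x,c_v)-\rho_v|\le\rho_v/n^4$ has probability at most $4/n^4$. With probability $1-O(n^{-2})$, none of these events occurs. Then every cut satisfies
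$$\mathsf{dist}(\mathsf{In}_v,\mathsf{Out}_v)\ge e_v-\rho_v\ge e_v/(2n^4).$$

Take $k$ cuts with $e_v\ge e$, and let $W$ consist of them and their pairwise lowest common ancestors. An added cut $v$ has one of the original cuts $u$ on its inner side. Hence $e\le e_u\le\mathsf{diam}(\mathsf{In}_v)\le2e_v$. So $e_v\ge e/2$ for all $v\in W$.

Since $W$ is closed under lowest common ancestors, exactly $|W|+1$ of the $2|W|$ sides of its cuts contain no cut of $W$. Choose a client from each such side. Any two of them are separated by a cut of $W$, so they are at distance at least $e/(4n^4)$. There are at least $k+1$ of them, so two share a center in any solution. Therefore $\mathsf{OPT}^{1/z}\ge e/(8n^4)$, and we set $\Lambda=e/(8n^4)$. ∎

From now on, we use the scales
$$r_i=2^i\Lambda/n^4\qquad\text{for } 0\le i\le H=\lceil14\log n\rceil .$$
We call $i$ a *level*. Note that $r_H\ge n^{10}\Lambda$.

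### 4.3 MPC Algorithm for Computing Nets

**Lemma 7.** *In $O(1)$ rounds and $\tilde O(n)$ total space, with probability $1-O(1/n)$, we can compute sets $N_0,\dots,N_H\subseteq X$ such that:*

1. *every point of $X$ is within $r_i$ of $N_i$;*
2. *every ball of radius $R\ge r_i$ contains $O((R/r_i)^{\mathsf{ddim}})$ points of $N_i$; and*
3. *every $x\in X$ stores the list $N_i\cap B(x,10r_i)$ for each $i$.*

*Proof.* For all $i$ in parallel, apply Lemma 5 with $R=r_i\log^2n$. Let $h_0=O(1)$ bound the number of steps along a path of a combining tree. In each piece, combine the padded points by repeatedly keeping a maximal $(r_i/h_0)$-separated subset. Every summary has size $n^{O(\gamma)}$. The last summary is within distance $r_i$ of every padded point of the piece.

Let $N_i$ be the union of the last summaries. Property 1 holds because every point is padded somewhere. Padded points in different pieces of one partition are more than $r_i$ apart. Thus $N_i$ is a union of $O(1)$ sets that are each $(r_i/h_0)$-separated, which gives Property 2.

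Each piece therefore contains $n^{O(\gamma)}$ points of $N_i$. We collect them and broadcast them within the piece. Each point reads its list from a partition in which it is padded. ∎

The lists have constant length. A point can thus exchange information with the members of its lists by sorting. In Section 5, we condition on the success of Lemmas 6 and 7.

## 5 Clustering in Doubling Metrics

Fix an optimal solution $S^*$. By adding centers if necessary, we assume $|S^*|=k$.

### 5.1 MPC Algorithm for a Constant-Factor Approximation

**Construction.** In this subsection, we use only levels divisible by five, so consecutive scales differ by a factor of 32. Copies of a point at different levels are treated as different objects. For $v\in N_i$, define
$$\mathsf{mass}(v)=|P\cap B(v,2r_i)|,\qquad \mathsf{val}(v)=\mathsf{mass}(v)\,r_i^z .$$

**Lemma 8.** *In $O(1)$ rounds, we can select points of positive mass from each $N_i$, called peaks, such that:*

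1. *the peaks of level $i$ are $10r_i$-separated; and*
2. *every $v\in N_i$ of positive mass has a dominating peak $u$ of level $i$, meaning that $\mathsf{dist}(u,v)\le10r_i$ and $\mathsf{mass}(u)\ge\mathsf{mass}(v)/2$.*

*Proof.* We compute the masses from the lists. Join two points of $N_i$ of positive mass if they are within $10r_i$. This graph has constant degree. Classify its vertices by $\lfloor\log\mathsf{mass}(v)\rfloor$, and process the classes in decreasing order. In each class, select a maximal independent set among the vertices with no selected neighbor, using the local rule of Section 2.2. The selected vertices satisfy both properties.

The decision of a vertex depends only on its $O(\log n\log^*n)$-hop neighborhood, which lies within distance $r_i\log^2n$. For each piece in the proof of Lemma 7, one machine runs the procedure on the points of $N_i$ in that piece. Its decisions are correct for all padded points, and every point is padded somewhere. ∎

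The *successor* of a peak $v$ of level $i\ge5$ is the peak of level $i-5$ of largest mass within distance $4r_i$ of $v$, with ties broken by ID. It exists because $B(v,2r_i)$ contains a client, and that client is within $11r_{i-5}$ of a peak of level $i-5$.

Two peaks with the same successor would be within $8r_i$ of each other. Hence the peaks form disjoint *chains*, each of which descends to level zero. The *end* of a chain is its peak of level zero, and its *value* is the sum of the values of its peaks.

We choose the $k$ chains of largest value, or all chains if there are fewer. Let $L$ be the set of their ends.

**Analysis.** A peak of level $i$ is *near* a point $y$ if it is within $5r_i$ of $y$. We use two facts.

- **(F1)** At most one peak of each level is near $y$, by Lemma 8.
- **(F2)** If a peak is near $y$, then so is every higher peak of its chain. This follows from $4r_i+5r_{i-5}\le5r_i$.

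**Lemma 9.** *The unchosen chains have total value $O(\mathsf{OPT})$.*

*Proof.* It suffices to find at most $k$ chains whose removal leaves value $O(\mathsf{OPT})$. A center $f\in S^*$ *hits* a peak of level $i$ if it is within $3r_i$ of that peak.

First consider the peaks that are not hit. At each level $i$, a client $x$ contributes to the mass of at most one peak. If that peak is not hit, then $\mathsf{dist}(x,S^*)>r_i$. Summing a geometric series for each client gives
$$\sum_{v\text{ not hit}}\mathsf{val}(v)\le2\,\mathsf{OPT}.\tag{1}$$

Now consider a chain containing a hit peak. Assign it to a center that hits its lowest hit peak. That peak and the peaks above it form the *upper part* of the chain. All peaks outside upper parts are counted in (1).

Fix a center $f$ with an assigned chain. By (F2), every peak in the upper part of a chain assigned to $f$ is near $f$. By (F1), these upper parts occupy disjoint intervals of levels. Remove the chain with the highest interval. Let $v$ be its lowest hit peak, and let $i$ be the level of $v$.

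If $i=0$, no other chain is assigned to $f$. Otherwise, let $v'$ be the successor of $v$, and write $r'=r_{i-5}$. The peak $v'$ is not hit. We claim that
$$|P\cap B(f,7r')|=O(\mathsf{mass}(v')).\tag{2}$$
Each client in this ball contributes to the mass of one of the $O(1)$ points of $N_{i-5}\cap B(f,8r')$. A peak dominating such a point is within $18r'$ of $f$, and hence within $3r_i+18r'\le4r_i$ of $v$. Its mass is at most $\mathsf{mass}(v')$ by the choice of the successor. This proves (2).

The other upper parts assigned to $f$ have at most one peak in total at each level $j\le i-5$. Such a peak is near $f$, so its mass counts only clients in $B(f,7r')$. By (2), these peaks have total value $O(\mathsf{val}(v'))$.

Different centers remove different chains, so they charge different peaks $v'$. The lemma now follows from (1). ∎

**Lemma 10.** *In $O(1)$ rounds and $\tilde O(n)$ total space, we can compute $L$ and a map $a:P\to L$ with $\sum_{x\in P}\mathsf{dist}(x,a(x))^z=O(\mathsf{OPT})$.*

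*Proof.* For a client $x$ and a level $i$, take a point of $N_i$ within $r_i$ of $x$, and let $u(x,i)$ be a peak dominating it. A peak $u$ dominates $O(1)$ net points, each of mass at most $2\,\mathsf{mass}(u)$. Hence only $O(\mathsf{mass}(u))$ clients satisfy $u(x,i)=u$.

A peak of the highest level has value at least $(n^{10}\Lambda/32)^z$, whereas $\mathsf{OPT}\le(n^7\Lambda)^z$. By Lemma 9, its chain is chosen. We may therefore take the lowest level $i$ at which the chain of $u(x,i)$ is chosen, and let $a(x)$ be its end. By (F2), every peak is near the end of its chain. Thus $\mathsf{dist}(x,a(x))\le16r_i$.

The clients with $i=0$ contribute at most $n(16r_0)^z\le\mathsf{OPT}$. Every other client charges $(16r_i)^z=O(r_{i-5}^z)$ to $u(x,i-5)$, which lies on an unchosen chain. A peak $u$ receives total charge $O(\mathsf{val}(u))$. Lemma 9 gives the cost bound.

For the implementation, each peak of level $i-5$ reports its mass to the peaks in its level-$i$ list. This determines all successors. Each end then obtains the peaks near it and their successors from its own lists. By (F2), these include its whole chain. It computes the value of the chain, and we sort the ends by value. Finally, the chosen ends inform their peaks, and each client looks up its $O(\log n)$ peaks $u(x,i)$. ∎

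### 5.2 Reduction to a Hierarchical Distance

Let $\theta$ be a sufficiently small constant multiple of $\varepsilon$, and put
$$g=\lceil\theta^{-1}\log(1/\theta)\rceil,\qquad \mu=\Lambda/n .$$
If the constant $C$ in Theorem 1 is large enough, then $g\le\gamma\log n$ and $\theta\ge1/\log n$.

**Construction.** Choose $\sigma$ uniformly from $\{0,\dots,g-1\}$. A level $j$ is *active* if $j\equiv\sigma\pmod g$. For each active level, independently draw $\rho_j$ uniformly from $[r_j,2r_j]$. The *label* $c_j(x)$ of a point $x$ is the point of $N_j\cap B(x,\rho_j)$ with the smallest ID. Each point computes its labels from its lists.

A *cluster* of level $j$ is a maximal set of points whose labels agree at all active levels $j'\ge j$. It has diameter at most $4r_j$. The clusters form a forest whose leaves have level $\sigma$. By Lemma 7, a cluster has $O(2^{g\cdot\mathsf{ddim}})$ children. This is at most $2^{g(\mathsf{ddim}+1)}$ because $\theta$ is small.

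We define a distance $D$ on $X$. If $x$ and $y$ lie in the same leaf, including the case $x=y$, let $D(x,y)=4r_\sigma$. Note that $4r_\sigma\le\theta\mu$. If they lie in different trees, let $D(x,y)=\infty$. Otherwise, let $j$ be the highest active level at which their labels differ, and let
$$D(x,y)=\mathsf{dist}(c_j(x),c_j(y))+8r_j .$$
In the last case, we have
$$\mathsf{dist}(x,y)\le D(x,y)\le\mathsf{dist}(x,y)+12r_j.\tag{3}$$
The lower bound holds in the other two cases as well.

**Lemma 11.** *Points in the same cluster of level $j$ have $D\le8r_j$, and points in different clusters of level $j$ have $D\ge8r_j$. Moreover, $D$ satisfies the triangle inequality.*

*Proof.* The first bound is immediate for a leaf. For any other cluster, (3) gives $D\le4r_j+12r_{j-g}\le8r_j$. The second bound follows from the definition.

We now show $D(x,y)\le D(x,w)+D(w,y)$. This is clear if $x$ and $y$ share a leaf or lie in different trees. Otherwise, let $A$ be their lowest common cluster. If $w\notin A$, the two bounds give $D(x,w)\ge D(x,y)$. If $w$ shares a child of $A$ with $x$ or $y$, one term on the right equals $D(x,y)$. In the remaining case, apply the triangle inequality to the three labels. ∎

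For a point $y$ and a radius $t\le r_j$, say that level $j$ *threatens* $(y,t)$ if some $v\in N_j$ satisfies $|\mathsf{dist}(y,v)-\rho_j|\le t$. If it does not, all points of $B(y,t)$ have the same level-$j$ label. Only the $O(1)$ points of $N_j\cap B(y,3r_j)$ matter, so for an active level $j$,
$$\Pr[\text{level }j\text{ threatens }(y,t)]=O(t/r_j).\tag{4}$$

We call $(y,t)$ *safe* if the following two conditions hold.

- No active level satisfies $\theta^2t/12<r_j<t/\theta$.
- No active level with $r_j\ge t/\theta$ threatens $(y,t)$.

The point $y$ can test these conditions using its lists.

**Lemma 12.** *Fix $y\in X$ and $0\le t\le n^8\Lambda$. Then $(y,t)$ is safe with probability $1-O(\theta)$. If it is safe, every $y'\in B(y,t)\cap X$ satisfies*
$$D(y,y')\le\mathsf{dist}(y,y')+\theta^2t+\theta\mu .$$

*Proof.* The first condition concerns $O(\log(1/\theta))$ levels, each active with probability $1/g$. By (4) and a geometric sum, the second condition also fails with probability $O(\theta)$.

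Suppose $(y,t)$ is safe. If $y$ and $y'$ share a leaf, then $D(y,y')\le\theta\mu$. Otherwise, the highest active level $j$ at which their labels differ has $r_j\le\theta^2t/12$. This is not the top active level, whose scale is at least $n^9\Lambda$. Hence (3) applies. ∎

For each client, let $\ell_x=\mathsf{dist}(x,a(x))+\mu$. We say that $x$ is *moved* if $(x,\ell_x/\theta)$ is not safe. The algorithm will minimize
$$\Psi(S)=\sum_{x\text{ not moved}}D(x,S)^z+2^z\sum_{x\text{ moved}}\bigl(\ell_x^z+D(a(x),S)^z\bigr).$$
Since $D\ge\mathsf{dist}$, we always have $\Psi(S)\ge\mathsf{cost}(S)$.

**Analysis.** The next lemma is a form of the exchange argument of [CFS21]. It lets us open any subset of $L$ without exceeding the budget.

**Lemma 13.** *There is an injection $\varphi:L\to S^*$ with the following property. For every $Z\subseteq L$, the set $S_Z=(S^*\setminus\varphi(Z))\cup Z$ has at most $k$ points, and every $y\in X$ satisfies*
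$$\mathsf{dist}(y,S_Z)\le3\,\mathsf{dist}(y,S^*)+2\,\mathsf{dist}(y,L).$$

*Proof.* Map each $f\in S^*$ to a nearest point $\pi(f)$ of $L$. For $c\in\pi(S^*)$, let $\varphi(c)$ be the preimage closest to $c$. Since $|L|\le|S^*|$, this extends to an injection on $L$. It follows that $|S_Z|\le k$.

For every $f\in S^*$, either $\pi(f)$ or $\varphi(\pi(f))$ belongs to $S_Z$. Hence $\mathsf{dist}(f,S_Z)\le2\,\mathsf{dist}(f,L)$. Apply this to the center $f$ nearest to $y$, and use $\mathsf{dist}(f,L)\le\mathsf{dist}(y,S^*)+\mathsf{dist}(y,L)$. ∎

**Lemma 14.** $\mathbb E\bigl[\min_{|S|\le k}\Psi(S)\bigr]\le(1+O(\theta))\,\mathsf{OPT}$.

*Proof.* Put $u_x=\mathsf{dist}(x,S^*)+\ell_x$. Lemma 10 and the bound $n\mu^z\le\mathsf{OPT}$ give $\sum_xu_x^z=O(\mathsf{OPT})$.

Let $Z$ be the set of all $c\in L$ for which $(c,3\,\mathsf{dist}(c,S^*))$ is not safe, and let $S=S_Z$. Every point of $L$ is within $2r_0$ of a client. Thus these radii, and the radii $\ell_x/\theta$, are $O(\mathsf{OPT}^{1/z}\log n)\le n^8\Lambda$. Neither the radii nor $\varphi$ depend on the random hierarchy, so Lemma 12 applies.

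By Lemma 13, $\mathsf{dist}(x,S)\le3u_x$ for every client, and $\mathsf{dist}(c,S)\le3\,\mathsf{dist}(c,S^*)$ for every $c\in L$. Every $c\in L$ therefore satisfies
$$D(c,S)\le\mathsf{dist}(c,S)+3\theta^2\mathsf{dist}(c,S^*)+\theta\mu .$$
For $c\notin Z$ this is Lemma 12, and for $c\in Z$ it holds because $c\in S$. Taking $c=a(x)$ gives
$$D(a(x),S)\le\mathsf{dist}(x,S)+\ell_x+4\theta u_x.\tag{5}$$
In particular, a moved client contributes $O(u_x^z)$ to $\Psi(S)$.

Now let $x$ be a client that is not moved. By Lemma 12, $D(x,y)\le\mathsf{dist}(x,y)+2\theta u_x$ whenever $\mathsf{dist}(x,y)\le\ell_x/\theta$. We claim that
$$D(x,S)\le\mathsf{dist}(x,S)+12\theta u_x.\tag{6}$$
This is immediate if $\mathsf{dist}(x,S)\le\ell_x/\theta$. Otherwise $\ell_x<\theta\,\mathsf{dist}(x,S)\le3\theta u_x$. The triangle inequality for $D$ and (5) then give
$$D(x,S)\le D(x,a(x))+D(a(x),S)\le\mathsf{dist}(x,S)+2\ell_x+6\theta u_x,$$
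which proves (6).

Thus every client always contributes $O(u_x^z)$. Let $f_x$ be its nearest center in $S^*$. Since $\varphi$ is injective, $f_x\in\varphi(Z)$ with probability $O(\theta)$. The client is also moved with probability $O(\theta)$. If neither event occurs, (6) bounds its contribution by
$$(\mathsf{dist}(x,S^*)+12\theta u_x)^z\le\mathsf{dist}(x,S^*)^z+O(\theta)u_x^z .$$
Summing the expected contributions proves the lemma. ∎

### 5.3 MPC Algorithm for the Hierarchical Instance

**Lemma 15.** *In $O(1)$ rounds and $\tilde O(n)$ total space, we can compute a set $S$ of at most $k$ centers and a number $V$ such that*
$$\Psi(S)\le V\le(1+\theta)\min_{|S'|\le k}\Psi(S').$$

*Proof.* Up to a known nonnegative additive term, $\Psi(S)=\sum_{y\in X}w(y)D(y,S)^z$. Here an unmoved client puts weight $1$ on itself, and a moved client $x$ puts weight $2^z$ on $a(x)$. We compute the clusters and their total weights $w(A)$ by sorting the label sequences.

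*Recurrence.* A *local solution* of a cluster $A$ is a nonempty set $S\subseteq A$, with cost $\Psi_A(S)=\sum_{y\in A}w(y)D(y,S)^z$. By Lemma 11, if a set of centers meets $A$, then each point of $A$ has a $D$-nearest center in $A$.

For a leaf, one center suffices, and the cost is $w(A)(4r_\sigma)^z$. For any other cluster, let $\mathcal O$ be the set of children that meet $S$. The distance $D$ is constant between two different children, so
$$\Psi_A(S)=\sum_{A'\in\mathcal O}\Psi_{A'}(S\cap A')+\sum_{A'\notin\mathcal O}w(A')\min_{A''\in\mathcal O}D(A',A'')^z,\tag{7}$$
where both sums range over children of $A$. A global solution of finite cost needs one local solution for each root of positive weight, and needs no other centers.

*Tables.* A *table* for $A$ is a set of pairs $(q,v)$, each witnessed by a local solution with at most $q$ centers and cost at most $v$. It is *$\alpha$-accurate* if every local solution $S$ has an entry with $q\le|S|$ and $v\le\alpha\Psi_A(S)$.

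Let $\xi=\theta/\log^3n$. To *compress* a table, round each positive $v$ up to a number of the form $r_0^z(1+\xi)^i$, and keep only the smallest $q$ for each resulting value. This loses a factor of $1+\xi$ in accuracy. All positive finite costs lie between $r_0^z$ and $n^{O(1)}r_0^z$, so a compressed table has $O(\log^5n)$ entries. To *add* two tables, form all pairwise sums and compress.

We evaluate (7) by enumerating the nonempty sets $\mathcal O$, reusing space. For each set, we add the tables of its members along a balanced binary tree, increase all costs by the second sum in (7), and compress. Over all sets, we retain the smallest $q$ for each rounded value. Each retained entry records the child entries that produced it. At the end, we add the tables of all roots of positive weight along a balanced binary tree.

Any path of this computation contains $O(\log^2n)$ compressions. The last table therefore has accuracy $(1+\xi)^{O(\log^2n)}\le1+\theta$. We take its cheapest entry with $q\le k$, and restore the additive term to obtain $V$.

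*Implementation.* Divide the active levels into *layers* of $\lfloor\gamma\log n/g\rfloor\ge1$ consecutive active levels. There are $O(1/\gamma)$ layers. A cluster has at most $2^{g(\mathsf{ddim}+1)}$ children. Hence a subtree within one layer, together with the tables directly below it, occupies $n^{O(\gamma)}$ words and can be evaluated on one machine.

We process the layers from the bottom up, and add the root tables by combining. We then follow the recorded entries down through the same layers to recover $S$. There are $O(n\log n)$ clusters, so the tables and their records take $\tilde O(n)$ space. ∎

*Proof of Theorem 1.* Apply Lemmas 6, 7 and 10. The random variable $\min_{|S|\le k}\Psi(S)-\mathsf{OPT}$ is nonnegative, and by Lemma 14 its expectation is $O(\theta)\mathsf{OPT}$. By Markov's inequality and Lemma 15, one random hierarchy gives $V\le(1+\varepsilon)\mathsf{OPT}$ with probability at least $1/2$.

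Run $\lceil\log n\rceil$ independent hierarchies in parallel, and return the solution with the smallest $V$. Since $\mathsf{cost}(S)\le V$ in every run, the claimed guarantee follows. All local computation takes polynomial time, apart from the enumeration of the $2^{2^{O(g)}}$ sets $\mathcal O$. ∎

## 6 Applications

### 6.1 Clustering in Euclidean Space

We reduce the continuous problem to Theorem 1 by a standard discretization.

*Proof of Theorem 2.* Let $\mathsf{OPT}$ now denote the optimum over all of $\mathbb R^d$, and compute $\Lambda$ by Lemma 6. Let $\eta$ be a sufficiently small constant multiple of $\varepsilon$. For each client $x$ and each radius $t=2^i\eta\Lambda/n\le2n^7\Lambda$ with $i\ge0$, generate $O(\eta^{-d})$ grid points such that every point of $B(x,t)$ is within $\eta t$ of one of them. Let $X$ consist of these points and the clients, with duplicates removed. Then $|X|=\tilde O(n)$.

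Consider an optimal center $f$ that serves some client. Its distance $t_f$ to the nearest client is at most $n^7\Lambda$. If $t_f\le\eta\Lambda/n$, move $f$ to that client. Otherwise, move it to a grid point within distance $2\eta t_f$.

A client at distance $t\ge t_f$ from $f$ is now at distance at most $(1+2\eta)t+\eta\Lambda/n$. By Minkowski's inequality, the new cost is at most $(1+3\eta)^z\mathsf{OPT}$. Apply Theorem 1 to $X$ with accuracy $\eta$ and memory exponent $\delta/2$. ∎

### 6.2 Traveling Salesman Problem

We use the portal method of Arora [Aro98] and Talwar [Tal04] on a hierarchy with only a constant number of levels.

*Proof of Theorem 3.* Fix a point $x_0$, and let $\Delta$ be its largest distance to an input point. The optimal tour has length $T^*\ge2\Delta$. Lemma 7 does not depend on the choice of $r_0$, so we apply it with $r_i=2^i\Delta/n^2$ and $H=\lfloor2\log n\rfloor$.

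Build the clusters of Section 5.2 with $\sigma=0$ and $g=\lfloor\gamma\log n\rfloor$, and add the whole input as a root. This tree has constant depth, and each cluster has $n^{O(\gamma)}$ children.

Let $\theta$ be a small constant multiple of $\varepsilon$. Consider a cluster of level $j$ that is neither the root nor a leaf. By combining separated subsets as in Lemma 7, choose at most $p=\theta^{-O(\mathsf{ddim})}$ *portals* in it, such that each of its points is within $\theta r_j$ of a portal.

*The portal graph.* Each portal of a cluster gives an *inner* and an *outer* node, joined by a *gate* of length zero. The root has one inner node at $x_0$. Each leaf has one outer node at one of its points. For every non-leaf cluster, form a clique on its inner nodes and the outer nodes of its children, with lengths given by $\mathsf{dist}$. Let $W$ be the length of a shortest closed walk through the root node and all leaf nodes. Listing the points leaf by leaf along this walk gives a tour of length at most $W+O(nr_0)$.

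Conversely, consider an edge $xy$ of the optimal tour whose endpoints lie in different leaves. Let $j$ be the highest active level at which their labels differ. Route the edge from the leaf of $x$ up through the portals nearest to $x$, across at level $j$, and down through the portals nearest to $y$. This adds $O(\theta r_j+r_0)$ to its length.

By (4), the labels at level $j$ differ with probability $O(\mathsf{dist}(x,y)/r_j)$. There are $O(1)$ active levels, so the expected increase is $O(\theta\,\mathsf{dist}(x,y)+r_0)$. A round trip from the leaf of $x_0$ to the root node adds $O(\theta\Delta+r_0)$. Since $nr_0=\Delta/n$, we obtain $\mathbb E[W]\le(1+O(\theta))T^*$.

*Computing the walk.* Some shortest walk uses each edge at most twice, because deleting two of three or more copies preserves connectivity and even degrees. It therefore enters each cluster with portals at most $p$ times. By shortcutting, we may assume that it visits each leaf node once.

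A *state* of a cluster is a nonempty multiset of at most $p$ pairs of its portals. Its value is the minimum total length of walks inside the cluster that join these pairs, visit all its leaves, and obey these entry bounds in all its descendants. There are at most $(p^2+1)^p\le n^\gamma$ states.

A solution for a state is described by sequences of triples, each consisting of a child, an entry node and an exit node. Every child occurs between one and $p$ times, and a leaf occurs once. The length is the sum of the connecting edges and the values of the resulting child states. One machine holds the tables of all children and enumerates these sequences in $n^{O(\gamma)}$ space. The root is handled in the same way, with one closed walk. Thus a bottom-up pass computes $W$ in $O(1)$ rounds.

A top-down pass gives each subwalk a key, formed by appending its position to the key of its parent walk. Sorting the points by the keys of their leaves produces the tour. Its length is at least $T^*$, and its expected length is at most $(1+O(\theta))T^*$. By Markov's inequality, the shortest tour from $\lceil\log n\rceil$ independent runs has the claimed guarantee. ∎

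## References

- **[ABJ+25]** A. Azarmehr, S. Behnezhad, R. Jayaram, J. Łącki, V. Mirrokni, P. Zhong. Massively parallel minimum spanning tree in general metric spaces. SODA 2025.
- **[ANOY14]** A. Andoni, A. Nikolov, K. Onak, G. Yaroslavtsev. Parallel algorithms for geometric graph problems. STOC 2014.
- **[Aro98]** S. Arora. Polynomial time approximation schemes for Euclidean traveling salesman and other geometric problems. J. ACM, 1998.
- **[ARR98]** S. Arora, P. Raghavan, S. Rao. Approximation schemes for Euclidean $k$-medians and related problems. STOC 1998.
- **[BFOSS26]** S. Bhore, A. Filtser, E. Oh, H. Shin, H. Singh. Geometric hashing in MPC with applications to clustering and stochastic embeddings. arXiv:2610.21371.
- **[BW18]** A. Bhaskara, M. Wijewardena. Distributed clustering via LSH based data partitioning. ICML 2018.
- **[CFS21]** V. Cohen-Addad, A. E. Feldmann, D. Saulpic. Near-linear time approximation schemes for clustering in doubling metrics. J. ACM, 2021.
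- **[CGJKV24]** A. Czumaj, G. Gao, S. H.-C. Jiang, R. Krauthgamer, P. Veselý. Fully-scalable MPC algorithms for clustering in high dimension. ICALP 2024.
- **[CJJLW26]** A. Czumaj, S. H.-C. Jiang, Y. Jin, J. Lou, W. Wang. Fully scalable MPC algorithms for Euclidean clustering: Constant approximation in constant rounds. arXiv:2604.00954.
- **[CKM16]** V. Cohen-Addad, P. N. Klein, C. Mathieu. Local search yields approximation schemes for $k$-means and $k$-median in Euclidean and minor-free metrics. FOCS 2016.
- **[CKP26]** V. Cohen-Addad, F. Kuhn, Z. Parsaeian. An efficient massively parallel constant-factor approximation algorithm for the $k$-means problem. SODA 2026.
- **[CMZ22]** V. Cohen-Addad, V. Mirrokni, P. Zhong. Massively parallel $k$-means clustering for perturbation resilient instances. ICML 2022.
- **[FRS16]** Z. Friggstad, M. Rezapour, M. R. Salavatipour. Local search yields a PTAS for $k$-means in doubling metrics. FOCS 2016.
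- **[GSZ11]** M. T. Goodrich, N. Sitchinava, Q. Zhang. Sorting, searching, and simulation in the MapReduce framework. ISAAC 2011.
- **[HM04]** S. Har-Peled, S. Mazumdar. On coresets for $k$-means and $k$-median clustering. STOC 2004.
- **[HM06]** S. Har-Peled, M. Mendel. Fast construction of nets in low-dimensional metrics and their applications. SIAM J. Comput., 2006.
- **[Hoe63]** W. Hoeffding. Probability inequalities for sums of bounded random variables. J. Amer. Statist. Assoc., 1963.
- **[JMNZ24]** R. Jayaram, V. Mirrokni, S. Narayanan, P. Zhong. Massively parallel algorithms for high-dimensional Euclidean minimum spanning tree. SODA 2024.
- **[Lin92]** N. Linial. Locality in distributed graph algorithms. SIAM J. Comput., 1992.
- **[MP03]** R. R. Mettu, C. G. Plaxton. The online median problem. SIAM J. Comput., 2003.
- **[OS26a]** E. Oh, H. Shin. Fully scalable MPC algorithms for WSPD in doubling and Euclidean spaces. arXiv:2607.03811.
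- **[OS26b]** E. Oh, H. Shin. Constant-round massively parallel algorithms for approximate MSTs in metric spaces. arXiv:2611.06092.
- **[Tal04]** K. Talwar. Bypassing the embedding: Algorithms for low dimensional metrics. STOC 2004.
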